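\documentclass[a4paper,11pt]{amsart}
\usepackage[textwidth=15cm, textheight=21cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\boldsymbol{\rho}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\CP}{\mathrm{CP}}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo2}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{osse}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\title[Newton polygons of $\p$-adic Goss Zeta-functions]{Newton polygons and Riemann hypothesis for $\p$-adic Goss Zeta-functions}
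\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\p$ be a prime of $\F_p[\theta]$ of arbitrary degree $d$. We prove that the Newton polygon of the $\p$-adic Goss Zeta-function lies on or above an explicit polygon built from the digits of the exponent, and we determine which vertices they share. The two polygons agree for all exponents if and only if the $\p$-th cyclotomic function field is ordinary, which is always the case for $p=2$ or $d\leqslant 2$. For the other primes their slopes differ by a bounded amount whenever the exponent has infinitely many digits different from $0$ and $p-1$. In all these cases a large circle contains at most $d$ zeros, and Goss's finiteness conjecture holds if $d<p$. The same method applies to all Dirichlet $L$-series of $\F_p[\theta]$.
\end{abstract}

\maketitle

\section{Introduction}

The Zeta-function of $\F_q[\theta]$ with values in characteristic $p$ can be interpolated at every place (\cite{GossV}, \cite[Chapter 8]{GossBook}). Each interpolation is a family of entire functions indexed by a $p$-adic exponent, and the analogue of the Riemann hypothesis asks for the absolute values of their zeros, i.e. for their Newton polygons.

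\noindent At the infinite place the answer was found by Wan \cite{Wan} and Diaz-Vargas \cite{DV} for $q=p$, and by Sheats \cite{Sheats} for all $q$: every side has length one. The same ideas apply at finite primes of degree one (\cite{GossRH}, \cite{Thakur}). Goss then conjectured that, at any place and for any exponent, the maximal separable subfield of the field generated by the zeros has finite degree, and that almost all zeros are determined by their absolute value \cite[Conjectures 4 and 5]{GossRH}.

\noindent At a prime $\p$ of degree $d>1$ the picture is different. The missing Euler factor produces trivial zeros in packets of $d$, and in \cite{GossImpact} Goss used trivial zeros to disprove his second conjecture. He kept the first one, and asked where the \emph{critical} zeros (those not influenced by trivial zeros) lie and whether there are infinitely many of them. Thakur \cite{Thakur} gave results and conjectures for $d=2$. More recently Kramer-Miller and Upton \cite{KMU} studied ordinary curves through a trace formula. In \cite[Section 1.2.3]{KMU} they state that, on the identity component of the space of exponents, every positive $\p$-adic slope has multiplicity exactly $d$. This statement needs a correction when $d>1$: Example \ref{ExFive} is a counterexample which can be checked by hand. Our example has no bearing on their results for places of degree one.

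\subsection{Our results}
We determine the Newton polygons over prime fields, at primes of any degree and on all components. Let $\chi$ be a Dirichlet character whose modulus is divisible by $\p$. For $y\in\Zp$ put
\[ L(X,y,\chi)=\sum_{a\ \mathrm{monic}}\chi(a)\langle a\rangle^yX^{\deg a}, \]
where $\langle a\rangle$ is the $1$-unit part of $a$ at $\p$, and let $\NP(y,\chi)$ be the Newton polygon of this series. The components of the $\p$-adic Zeta-function correspond to the powers of the Teichm\"uller character $\omega$ of $\p$. To $\chi$ we attach digits $c_i$ ($i\in\Z/d\Z$) and an integer $\delta=\delta(\chi)$, see Section \ref{SecSetting}. The polynomial $L(X,0,\chi)$ has degree at most $\delta$, and $\chi$ is called \emph{ordinary} if equality holds.

\subsubsection{The carry polygon}
Write $y=\sum_e y_ep^e$ with $0\leqslant y_e<p$. For $i\in\Z/d\Z$ let $\beta_{i,1}\leqslant\beta_{i,2}\leqslant\cdots$ be the list of the powers $p^e$ with $e\equiv i\pmod d$, each one repeated $y_e$ times. If the list is finite we continue it with $\infty$, and we put $\beta_{i,u}=0$ for $u\leqslant0$. For $t\in\Z$ define
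\[ S_i(t)=\sum_{u\leqslant t}\beta_{i,u}\,,\qquad \Phi_i(t)=\sum_{r\geqslant0}S_i\big(t-(p-1)r\big)\,. \]
For $\n=(n_i)\in\Z^d$ put $|\n|=\sum_i n_i$ and
\begin{equation}\label{EqH}
t_i(\n)=p(n_{i+1}-1)+1+c_i-n_i\,,\qquad H(\n)=\sum_i\Phi_i\big(t_i(\n)\big)\,.
\end{equation}
The \emph{carry polygon} $\CP(y,\chi)$ is the lower convex hull of $(0,0)$ and of the points $(\delta+|\n|,H(\n))$ with $\n\in\N^d$. The name is explained by the proof of Theorem \ref{ThmLengths}. Let $\bar t_i\in\{0,\dots,p-2\}$ be the residue of $t_i(\n)$ modulo $p-1$, and let $\chi_\n$ be obtained from $\chi$ by replacing its $\p$-part with $\omega^{\sum_i\bar t_ip^i}$.

\begin{teo2}{\rm (Theorem \ref{ThmMain})}
For all $\chi$ and $y$, the polygon $\NP(y,\chi)$ lies on or above $\CP(y,\chi)$. A vertex $(\delta+|\n|,H(\n))$ of $\CP(y,\chi)$ lies on $\NP(y,\chi)$ if and only if $\chi_\n$ is ordinary. In particular
\[ \NP(y,\chi)=\CP(y,\chi)\qquad\text{for every }y\in\Zp \]
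if $p=2$, and also if $\chi$ is a power of $\omega$ and the $\p$-th cyclotomic function field is ordinary (e.g. if $d\leqslant2$).
\end{teo2}

The proof expands a Fredholm determinant in principal minors, as in \cite{KMU}. The main new point is to choose a different basis for each radius. In that basis a submodularity argument singles out one dominant minor, whose leading coefficient is a Hasse--Witt determinant.

\subsubsection{Distribution of the zeros}
When some of these Hasse--Witt determinants vanish, a descent along the digits of $y$ bounds the resulting error (Theorem \ref{ThmBounded}). Together, the two results give the following form of the Riemann hypothesis.

\begin{teo2}{\rm (Theorem \ref{ThmRH})}
Assume that all characters $\chi\omega^j$ are ordinary, or that infinitely many digits of $y$ differ from $0$ and $p-1$. Then every sufficiently large circle contains at most $d$ zeros of $L(X,y,\chi)$, counted with multiplicity. If $d<p$, the zeros generate a finite extension of the completion of $\F_p(\theta)$ at $\p$.
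\end{teo2}

In the ordinary case every multiplicity between $1$ and $d$ occurs infinitely often for generic $y$ (Theorem \ref{ThmLengths}). So the bound $d$ is optimal, and infinitely many zeros lie outside packets of $d$ when $d>1$ (see Remark \ref{RemCritical} for the link with Goss's question).

\begin{osse}
Two cases are not settled here. If some $\chi\omega^j$ is not ordinary and almost all digits of $y$ are $0$ or $p-1$, we only obtain the lower bound and the criterion for common vertices. Constant fields which are not prime are not considered.
\end{osse}

\subsection{Setting and notations}\label{SecSetting}
\begin{itemize}
\item $A=\F_p[\theta]$, $A_+$ is the set of monic polynomials, $\p\in A_+$ is irreducible of degree $d$ and $\f\in A_+$ is a squarefree multiple of $\p$. We let $\N=\{0,1,2,\dots\}$.
\item $k$ is a finite field containing the roots of $\f$, $\zeta\in k$ is a root of $\p$ and $\zeta_i=\zeta^{p^i}$. The index $i$ always runs through $\Z/d\Z$.
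\item $\cO=k[[\pi]]$ and $K=k((\pi))$, with valuation $v(\pi)=1$. We embed $A$ in $\cO$ via $\theta\mapsto\zeta+\pi$. For $a$ prime to $\p$ we put $\omega(a)=a(\zeta)$ and $\langle a\rangle=a/\omega(a)$.
\item $\chi:(A/\f)^\times\to k^\times$ is a character, extended by zero (characters with values in characteristic $p$ have squarefree conductor). One can write uniquely $\chi(a)=\prod_{\f(\alpha)=0}a(\alpha)^{c(\alpha)}$, where $0\leqslant c(\alpha)\leqslant p-1$ and $c$ does not vanish identically on any Frobenius orbit. We put
\[ h=h_\chi=\prod_\alpha(\alpha-x)^{c(\alpha)},\qquad c_i=c(\zeta_i),\qquad \delta=\delta(h)=\Big\lfloor\frac{\deg h}{p-1}\Big\rfloor . \]
\item $P_i(l)=p(l-1)+1+c_i$, so that $t_i(\n)=P_i(n_{i+1})-n_i$.
\item $\Z^d$ is ordered componentwise, with maximum $\vee$ and minimum $\wedge$. The indicator vector of $M\subseteq\Z/d\Z$ is $\one_M$, and $\one=(1,\dots,1)$.
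\item The length of a side is its horizontal length, and slopes are counted with multiplicity.
\end{itemize}

\section{$L$-series and Cartier operator}

In this section we write $L(X,y,\chi)$ as a determinant and collect the facts we need on ordinary characters.

\subsection{The trace formula}
Put $z_i=x-\zeta_i$ and let $\cR$ be the $\pi$-adic completion of $\cO[x,\p(x)^{-1}]$. Every $g\in\cR$ has an expansion $g=\sum_{l\in\Z}[g]_{i,l}\,z_i^{-l}$ at $\zeta_i$, with coefficients in $\cO$. For $\nu\geqslant0$ let $\cR_\nu\subset\cR$ be the closure of the set of rational functions of degree less than $\nu$.

The Cartier operator $C$ is the $\cO$-linear map sending $\sum_{r=0}^{p-1}x^rg_r(x^p)$ to $g_{p-1}(x)$. It kills derivatives and satisfies
\begin{equation}\label{EqCartier}
C\big(g_1(x^p)g\big)=g_1\,C(g),\qquad \deg Cg\leqslant\frac{\deg g+1}{p}-1,\qquad [Cg]_{i+1,l}=[g]_{i,p(l-1)+1}\,.
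\end{equation}
Define
\[ F_i=\prod_{e\equiv i \bmod d}\big(1-\pi^{p^e}z_i^{-1}\big)^{y_e}=\sum_{u\in\Z}F_{i,u}z_i^{-u},\qquad F=\prod_iF_i,\qquad \Theta g=C(hFg)\,. \]
The operator $\Theta$ preserves $\cR_\delta$. We have $F_{i,u}=0$ for $u<0$. Since $\binom{y_e}{r}$ is prime to $p$ for $0\leqslant r\leqslant y_e$, we also have $v(F_{i,u})=S_i(u)$ for $u\geqslant0$. Writing $hF=z_i^{c_i}F_iG_i$ with $G_i\in\cO[[z_i]]^\times$, we get
\begin{equation}\label{EqRow}
[\Theta g]_{i+1,l}=\sum_{e\in\Z}F_{i,P_i(l)-e}\,[G_ig]_{i,e}\qquad(l\in\Z)\,.
\end{equation}
For $\n\in\Z^d$ let $V(\n)$ be the $k$-vector space of the $g\in k[x]\prod_iz_i^{-n_i}$ with $\deg g<\delta$. Its dimension is $\max\{0,\delta+|\n|\}$.

The next statement is Dwork's trace formula \cite{Dwork} modulo $p$ (see also \cite{Anderson}).

\begin{prop}\label{PropTrace}
If $y\in\N$, then $L(X,y,\chi)=\det\big(1-X\Theta\mid V(N\one)\otimes_kK\big)$ for all large $N$.
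\end{prop}

\begin{proof}
Let $f=\sum f_jx^j$ be a polynomial with indeterminate coefficients over $\Z$, put $R=\lfloor\deg f/(p-1)\rfloor$ and $M=(f_{pr-s})_{0\leqslant r,s\leqslant R}$. Orthogonality of characters gives
\[ \sum_{\alpha^{p^n-1}=1}f(\alpha)f(\alpha^p)\cdots f(\alpha^{p^{n-1}})=(p^n-1)\operatorname{Tr}(M^n)\,. \]
Hence the Euler product attached to $f$ over the orbits of $\alpha\mapsto\alpha^p$ on the roots of unity of order prime to $p$ is $\det(1-XM)/\det(1-pXM)$. Reduce modulo a prime above $p$ and multiply by the Euler factor $(1-f_0X)^{-1}$ at $\alpha=0$. This removes the row and the column of index $0$ and yields
\[ \sum_{a\in A_+}\Big(\prod_{a(\alpha)=0}f(\alpha)\Big)X^{\deg a}=\det\big(1-X\,C\circ f\mid K[x]_{<R}\big) \]
for every $f\in K[x]$, the roots of $a$ being taken with multiplicity.

Now take $f=\p(x)^{(p-1)N}hF$, which for large $N$ is a polynomial vanishing at all the $\zeta_i$. The product on the left is $\chi(a)\langle a\rangle^y$, because $\prod_\alpha\p(\alpha)\in\F_p$ and $\langle a\rangle^{p^e}=a(\zeta_e+\pi^{p^e})/a(\zeta_e)$. Finally $C\circ f=\p^N\Theta\,\p^{-N}$ by \eqref{EqCartier}, and $R=Nd+\delta$.
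\end{proof}

\subsection{Ordinary characters}
For $y=0$ the same proof, with $f=h$, shows that $L(X,0,\chi)=\det(1-X\,C\circ h\mid k[x]_{<\delta})$. So $\chi$ is ordinary if and only if $h_\chi$ is ordinary in the following sense.

\begin{defi}
A polynomial $h\in k[x]$ whose roots lie in $k$ and have multiplicity at most $p-1$ is \emph{ordinary} if $C(hg)\neq0$ for all nonzero $g\in k[x]$ with $\deg g<\delta(h)$.
\end{defi}

The next facts are essentially known (see \cite{Shiomi} and \cite{BT}). We include the short proofs.

\begin{lemma}\label{LemOrd}\
\begin{enumerate}
\item[(a)] If $h=(x-\alpha)^{p-1}h_1$, then $h$ is ordinary if and only if $h_1$ is.
\item[(b)] If $p=2$, or if $h$ has at most two distinct roots, then $h$ is ordinary.
\item[(c)] All powers of $\omega$ are ordinary if and only if the $\p$-th cyclotomic function field is ordinary, i.e. its $p$-rank equals its genus.
\end{enumerate}
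\end{lemma}

\begin{proof}
(a) The value of $C(hg)$ at $\alpha^p$ is the coefficient of $(x-\alpha)^{p-1}$ in $hg$. So $C(hg)=0$ forces $g=(x-\alpha)g_1$, and for such a $g$ we have $C(hg)=(x-\alpha^p)C(h_1g_1)$. It remains to note that $\delta(h)=\delta(h_1)+1$.

\noindent (b) By (a) we may assume that all multiplicities are at most $p-2$. Then either $\delta(h)=0$, or $\delta(h)=1$ and $h$ is a constant times $z^c(z-\gamma)^{c'}$ with $z=x-\alpha$, $\gamma\neq0$ and $c+c'\geqslant p-1$. In the second case the coefficient of $z^{p-1}$ is nonzero, because $p\nmid\binom{c'}{p-1-c}$.

\noindent (c) The trivial character is ordinary by (a). Let $0<j<p^d-1$, and put $\epsilon_j=1$ if $p-1$ divides $j$ and $\epsilon_j=0$ otherwise. The Artin $L$-function of the lift of $\omega^j$ has degree $d-1-\epsilon_j$. Its product with $(1-X)^{\epsilon_j}$ reduces to $L(X,0,\omega^j)$, since both are specializations of the Stickelberger series of $\{\p,\infty\}$ (\cite[Sections 2.2 and 4.1]{BC}). Hence the $p$-rank is $\sum_j(\deg L(X,0,\omega^j)-\epsilon_j)$. As $\delta(\omega^j)+\delta(\omega^{-j})=d-1+\epsilon_j$, the genus is $\frac12\sum_j(d-1-\epsilon_j)=\sum_j(\delta(\omega^j)-\epsilon_j)$.
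\end{proof}

\section{The carry polygon}

This section is purely combinatorial. Besides $H$ we shall need its truncations: for $\n\geqslant\bb$ in $\Z^d$ put
\[ H_\bb(\n)=\sum_i\ \sum_{0\leqslant r<n_{i+1}-b_{i+1}}S_i\big(t_i(\n)-(p-1)r\big)\,. \]
Each $S_i$ is convex and nondecreasing, and $\beta_{i,u+p-1}\geqslant p^d\beta_{i,u}$. If $n_{i+1}=N\geqslant2$ is the largest coordinate of $\n$, then $t_i(\n)\geqslant(p-1)(N-1)$, and so
\begin{equation}\label{EqCoercive}
H(\n)\geqslant S_i\big((p-1)(N-1)\big)\geqslant p^{N-2}\,.
\end{equation}

\begin{lemma}\label{LemComb}\
\begin{enumerate}
\item[(a)] If $S_i(t)\leqslant s$ with $0<s<\infty$, then $\Phi_i(t-p+1)<s/(p^d-1)$.
\item[(b)] $H(\n\vee\n')+H(\n\wedge\n')\leqslant H(\n)+H(\n')$, and the same holds for $H_\bb$.
\item[(c)] Assume $\gamma=\max_i(n_i'-n_i)\geqslant2$ and let $M$ be the set of indices where the maximum is attained. Then $t_i(\n+\one_M)\leqslant t_i(\n')-p+1$ if $i+1\in M$, and $t_i(\n+\one_M)\leqslant t_i(\n)$ otherwise.
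\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $t\geqslant1$. For $1\leqslant u\leqslant t$ we have $S_i(u)\geqslant\beta_{i,1}+p^dS_i(u-p+1)$. Summing over $u=t,t-p+1,\dots$ gives $\Phi_i(t)>p^d\Phi_i(t-p+1)$. Now use $\Phi_i(t)=S_i(t)+\Phi_i(t-p+1)$.

\noindent (b) The $i$-th summand has the form $\phi(n_i,n_{i+1})$, with $\phi$ nonincreasing in the first variable and nondecreasing in the second. We need $\phi(m,n)+\phi(m',n')\leqslant\phi(m,n')+\phi(m',n)$ for $m<m'$ and $n<n'$. We may assume $\phi(m,n')$ finite, and then all the values involved are finite. The inequality holds because $\phi(m,n)-\phi(m+1,n)=\sum_r\beta_{i,P_i(n)-m-(p-1)r}$ is nondecreasing in $n$.

\noindent (c) If $i+1\in M$, the vector $\n'-\n-\one_M$ has coordinate $\gamma-1$ at $i+1$ and at most $\gamma-1$ at $i$. The other case is clear.
\end{proof}

For $\mu>0$ we say that $\n$ is \emph{$\mu$-minimal} if it minimizes $H(\n)-\mu|\n|$ on $\Z^d$. Such vectors exist by \eqref{EqCoercive}. Since $H(0)=0$, part (b) gives $H(\n\vee0)\leqslant H(\n)$. So all the points $(\delta+|\n|,H(\n))$ with $\n\in\Z^d$ lie on or above $\CP(y,\chi)$, extended horizontally to the left.

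If $\mu$ is not a slope of $\CP(y,\chi)$, all $\mu$-minimal vectors have the same value of $|\n|$. By (b) they are stable under $\vee$, so there is only one. We call these vectors the \emph{vertices} of $\CP(y,\chi)$. Comparing a $\mu$-minimal $\n$ with $\n-\one$ and with $\n+\one_{\{i+1\}}$ we find
\begin{equation}\label{EqMinimal}
S_i\big(t_i(\n)\big)\leqslant d\mu\qquad\text{and}\qquad\Phi_i\big(t_i(\n)+p\big)\geqslant\mu\,.
\end{equation}
In particular $t_i(\n)\geqslant1-p$.

\begin{prop}\label{PropSides}
If $0<\mu\leqslant\mu'\leqslant\frac{p^d-1}{d}\,\mu$, then $\CP(y,\chi)$ has at most $d$ slopes in $[\mu,\mu']$. In particular every side of positive slope has length at most $d$.
\end{prop}

\begin{proof}
Let $\n$ be $\mu$-minimal and let $\n'$ be $\mu'$-minimal. It is enough to show that $\n'\leqslant\n+\one$. If not, take $M$ as in Lemma \ref{LemComb}(c). For $i+1\in M$, \eqref{EqMinimal} and Lemma \ref{LemComb}(a) give
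\[ \Phi_i\big(t_i(\n+\one_M)\big)<\frac{d\mu'}{p^d-1}\leqslant\mu\,. \]
The other summands of $H$ do not increase when we pass from $\n$ to $\n+\one_M$. So $H(\n+\one_M)<H(\n)+\mu|M|$, a contradiction.
\end{proof}

\section{Newton polygon and carry polygon}\label{SecMain}

We now compare the two polygons, one radius at a time. Throughout this section $\mu>0$ and $\kappa\geqslant0$ are real numbers such that
\begin{itemize}
\item either $\kappa=0$, or $p>2$ and $\mu>3\kappa$;
\item $\mu$ has distance greater than $\kappa$ from every slope of $\CP(y,\chi)$.
\end{itemize}
The case $\kappa>0$ is only needed in Section \ref{SecNonOrd}. Since $p^d-1\geqslant d$, and $p^d-1\geqslant2d$ for $p>2$, Lemma \ref{LemComb}(a) gives
\begin{equation}\label{EqSmall}
S_i(t)\leqslant d\mu+\kappa\quad\Longrightarrow\quad\Phi_i(t-p+1)<\mu-\kappa\,.
\end{equation}
Let $\n$ be the $\mu$-minimal vector and write $t_i=t_i(\n)$. By convexity of the polygon,
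\begin{equation}\label{EqGap}
H(\n')-\mu|\n'|>H(\n)-\mu|\n|+\kappa\qquad\text{whenever }|\n'|\neq|\n|\,.
\end{equation}

\subsection{A basis adapted to the radius}
Put
\[ \rho_i=\Big\lfloor\frac{t_i}{p-1}\Big\rfloor+1\geqslant0\,,\qquad b_{i+1}=n_{i+1}-\rho_i\,,\qquad \nu=\delta+|\bb|\,. \]
Then $t_i-(p-1)\rho_i=\bar t_i-p+1\leqslant-1$. For $\n'\geqslant\bb$, the first argument of $S_i$ which occurs in $H(\n')$ but not in $H_\bb(\n')$ is $t_i-(p-1)\rho_i+(n'_{i+1}-n_{i+1})-(n'_i-n_i)$. Therefore, for $\n'\geqslant\bb$,
\begin{equation}\label{EqTrunc}
H_\bb(\n')=H(\n')\qquad\text{if }\ \n\leqslant\n'\leqslant\n+\one\ \text{ or }\ \n-\one\leqslant\n'\leqslant\n\,.
\end{equation}
Let $h'=h\prod_iz_i^{\bar t_i-c_i}$. A direct computation gives $\bar t_i-c_i=pb_{i+1}-(n_i-\rho_i)$. Summing over $i$ we get $\deg h'=\deg h+(p-1)|\bb|$, so that $\nu=\delta(h')\geqslant0$. Moreover \eqref{EqCartier} yields
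\begin{equation}\label{EqGauge}
C(h'g')=C(hg)\prod_iz_i^{b_i}\qquad\text{for }\ g'=g\prod_iz_i^{n_i-\rho_i}\,.
\end{equation}

Since $\nu\geqslant0$, a dimension count provides functions $g_{i,l}\in k[x,\p^{-1}]$ of degree less than $\delta$, for $l>b_i$, such that $[g_{i,l}]_{i,l}=1$ and $[g_{i,l}]_{i',l'}=0$ for all other pairs $(i',l')$ with $l'>b_{i'}$. Together with a basis $B^*$ of $V(\bb)$, they form a topological $\cO$-basis of $\cR_\delta$. The coordinate along $g_{i,l}$ is $[\,\cdot\,]_{i,l}$.

The principal minors of $\Theta$ in this basis are denoted by $D(B,J)$. Here $B\subseteq B^*$ and $J=(J_i)$ is a family of finite sets of integers $J_i\subset(b_i,\infty)$. Let $|J|=\sum_i|J_i|$, let $j_{i,1}>j_{i,2}>\cdots$ be the elements of $J_i\cup\Z_{\leqslant b_i}$, and put
\[ W(J)=\sum_i\sum_{r=1}^{|J_{i+1}|}S_i\big(P_i(j_{i+1,r})-j_{i,r}\big)\,. \]
If $J_i=(b_i,n_i']$ for all $i$, then $W(J)=H_\bb(\n')$. We write $J^*$ for the family corresponding to $\n'=\n$.

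\begin{lemma}\label{LemMinor}
One has $v(D(B,J))\geqslant W(J)$ and
\begin{equation}\label{EqExpansion}
L(X,y,\chi)=\sum_{B,J}D(B,J)\,(-X)^{|B|+|J|}\,.
\end{equation}
\end{lemma}

\begin{proof}
Expand each row $(i+1,l)$ of the minor by \eqref{EqRow}. This writes $D(B,J)$ as a sum, over families of injections $e_i:J_{i+1}\to\Z$, of terms
\begin{equation}\label{EqTerm}
\Gamma\cdot\prod_i\prod_{l\in J_{i+1}}F_{i,P_i(l)-e_i(l)}\,.
\end{equation}
Here $\Gamma\in\cO$ is a determinant having the linear forms $g\mapsto[G_ig]_{i,e_i(l)}$ among its rows. For any $e_0$, the forms $[G_i\,\cdot\,]_{i,e}$ with $e\geqslant e_0$ are combinations of the $[\,\cdot\,]_{i,e}$ with $e\geqslant e_0$. On the span of the selected basis vectors, the latter vanish unless $e$ is one of the $j_{i,r}$. So $\Gamma\neq0$ implies that the $r$-th largest value of $e_i$ is at most $j_{i,r}$. As $S_i$ is convex, rearranging $e_i$ in increasing order does not increase $\sum_lS_i(P_i(l)-e_i(l))$. The bound follows.

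As in \eqref{EqCoercive}, $W(J)$ grows at least exponentially with the largest element of the $J_i$, so the sum in \eqref{EqExpansion} converges. The identity holds for $y\in\N$ by Proposition \ref{PropTrace}. It holds in general because, modulo $\pi^{p^E}$, both sides only depend on $y$ modulo $p^E$.
\end{proof}

\subsection{The dominant minor}

\begin{prop}\label{PropDominant}
If $(B,J)\neq(B^*,J^*)$, then
\[ W(J)-\mu(|B|+|J|)>H(\n)-\mu(\delta+|\n|)+\kappa\,. \]
\end{prop}

\begin{proof}
Put $W_\mu(J)=W(J)-\mu(|\bb|+|J|)$. This function attains a minimum $w$, and $w\leqslant W_\mu(J^*)=H(\n)-\mu|\n|$ by \eqref{EqTrunc}. Omitting an element of $B^*$ increases the left hand side of the statement by $\mu>\kappa$. So it is enough to show that $W_\mu(J)\leqslant w+\kappa$ implies $J=J^*$. Fix such a $J$.

\smallskip\noindent\emph{Step 1: every summand of $W(J)$ is at most $d\mu+\kappa$.}
Fix $r$ and remove $j_{i,r}$ from each $J_i$ having at least $r$ elements. The new sequences satisfy $j'_{i,s}=j_{i,s}$ for $s<r$ and $j'_{i,s}\geqslant j_{i,s+1}$ for $s\geqslant r$, with equality for the modified sets. So $W$ drops at least by the sum of its terms of rank $r$, while $|J|$ drops by at most $d$.

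\smallskip\noindent\emph{Step 2: each $J_i$ is an interval $(b_i,n_i']$.}
If not, let $r$ be the largest rank for which some $\gamma_i=j_{i,r}-j_{i,r+1}-1$ is positive. Let $\gamma=\max_i\gamma_i$ and $M=\{i:\gamma_i=\gamma\}$. For each $i\in M$ add to $J_i$ the element $j_{i,r}-\gamma=j_{i,r+1}+1$.

No $j_{i,s}$ decreases, so the $i$-th part of $W$ does not increase when $i+1\notin M$. Assume $i+1\in M$. Then $r\leqslant|J_{i+1}|$, and $u=P_i(j_{i+1,r})-j_{i,r}$ satisfies $S_i(u)\leqslant d\mu+\kappa$ by Step 1. The terms of rank at most $r$ do not change. From rank $r+1$ on, the new sequences consist of consecutive integers, with $j'_{i+1,r+1}=j_{i+1,r}-\gamma$ and $j'_{i,r+1}\geqslant j_{i,r}-\gamma$. So the new terms of rank greater than $r$ add up to at most $\Phi_i(u-(p-1)\gamma)$, which is less than $\mu-\kappa$ by \eqref{EqSmall}. Hence $W_\mu$ drops by more than $\kappa$, which is impossible.

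\smallskip\noindent\emph{Step 3: $\n-\one\leqslant\n'\leqslant\n+\one$.}
Assume $\max_i(n'_i-n_i)\geqslant2$ and take $M$ as in Lemma \ref{LemComb}(c). For $i+1\in M$ we have $n'_{i+1}>b_{i+1}$, so $S_i(t_i(\n'))\leqslant d\mu+\kappa$ by Step 1. By \eqref{EqSmall} we get $H(\n+\one_M)<H(\n)+\mu|M|$, against the choice of $\n$. If $\max_i(n_i-n_i')\geqslant2$, exchange the roles of $\n$ and $\n'$ and use \eqref{EqMinimal} in place of Step 1. We get $H_\bb(\n'+\one_M)<H_\bb(\n')+(\mu-\kappa)|M|$, against the choice of $J$.

\smallskip\noindent\emph{Step 4: $\n'=\n$.}
By Step 3, \eqref{EqTrunc} and Lemma \ref{LemComb}(b),
\[ H_\bb(\n')+H(\n)\geqslant H(\n\vee\n')+H(\n\wedge\n')\,. \]
If $\n'\neq\n$, then \eqref{EqGap} applies to at least one of $\n\vee\n'$ and $\n\wedge\n'$. It follows that $W_\mu(J)>H(\n)-\mu|\n|+\kappa\geqslant w+\kappa$, a contradiction.
\end{proof}

We now compute the remaining minor. Let $\Lambda(\n)$ be the set of the $g\in V(\n)\otimes_k\cO$ such that $[\Theta g]_{i,l}=0$ for all $i$ and all $b_i<l\leqslant n_i$. Let
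\[ \Psi_\n:\Lambda(\n)\longrightarrow V(\bb)\otimes_k\cO \]
send $g$ to the component of $\Theta g$ along $B^*$.

\begin{prop}\label{PropLeading}
The module $\Lambda(\n)$ is free of rank $\nu$, and
\[ v\big(D(B^*,J^*)\big)=H(\n)+v(\det\Psi_\n)\,. \]
Moreover $\det\Psi_\n$ is a unit if and only if $\chi_\n$ is ordinary.
\end{prop}

\begin{proof}
Let $\Omega$ be the exterior product of the $|\rr|$ linear forms on $V(\n)\otimes\cO$ which define $\Lambda(\n)$, and expand it as in \eqref{EqTerm}. Only injections with $e_i(l)\leqslant n_i$ and $P_i(l)-e_i(l)\geqslant0$ contribute. For $e_i(n_{i+1}-r)=n_i-r$ ($0\leqslant r<\rho_i$) the indices $P_i(l)-e_i(l)=t_i-(p-1)r$ are nonnegative, and the product of the coefficients has valuation exactly $H(\n)$.

Every other choice gives a larger valuation. For increasing injections this holds because $S_i$ is strictly increasing on $\N$ as long as it is finite. For the others, undoing an inversion keeps the indices nonnegative and strictly lowers the valuation (if it is finite), because distinct values of $P_i$ differ by at least $p$ and $\beta_{i,u+p}>\beta_{i,u}$ for $u\geqslant1$.

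So $\pi^{-H(\n)}\Omega$ is integral, and its reduction is a nonzero multiple of the exterior product of the forms $[\,\cdot\,]_{i,e}$ with $n_i-\rho_i<e\leqslant n_i$. The common kernel of these forms in $V(\n)$ is $V(\n-\rr)$, which has dimension $\nu=\dim V(\n)-|\rr|$. Hence they are independent, and $\Lambda(\n)$ is a direct summand of rank $\nu$ with reduction $V(\n-\rr)$. Computing $D(B^*,J^*)$ on a basis which extends a basis of $\Lambda(\n)$ gives the formula.

By \eqref{EqGauge}, $C\circ h$ maps $V(\n-\rr)$ to $V(\bb)$, and this map is identified with $C\circ h'$ on $k[x]_{<\delta(h')}$. It is the reduction of $\Psi_\n$. So $\det\Psi_\n$ is a unit if and only if $h'$ is ordinary. Finally $h_{\chi_\n}=\pm h'$, unless all $\bar t_i$ vanish. In that case $h_{\chi_\n}=\pm\p^{p-1}h'$ and Lemma \ref{LemOrd}(a) applies.
\end{proof}

We can now prove our main theorem.

\begin{teo}\label{ThmMain}\
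\begin{enumerate}
\item[(a)] For all $y$ and $\chi$, $\NP(y,\chi)$ lies on or above $\CP(y,\chi)$.
\item[(b)] For a vertex $\n$ of $\CP(y,\chi)$, the point $(\delta+|\n|,H(\n))$ lies on $\NP(y,\chi)$ if and only if $\chi_\n$ is ordinary.
\item[(c)] One has $\NP(y,\chi\omega^j)=\CP(y,\chi\omega^j)$ for all $y$ and $j$ if and only if all the $\chi\omega^j$ are ordinary. This always holds for $p=2$. For $\f=\p$ it holds exactly when the $\p$-th cyclotomic function field is ordinary, and in particular for $d\leqslant2$.
\end{enumerate}
\end{teo}

\begin{proof}
Take $\kappa=0$ and let $\mu>0$ be any number which is not a slope of $\CP(y,\chi)$. By Lemma \ref{LemMinor} and Propositions \ref{PropDominant} and \ref{PropLeading}, every term of \eqref{EqExpansion} lies on or above the supporting line of slope $\mu$ of $\CP(y,\chi)$. Only the term $(B^*,J^*)$ can lie on this line, and it does if and only if $\chi_\n$ is ordinary. This proves (a) and (b), and the ``if'' part of (c). For the converse take $y=0$: equality of the polygons forces $\deg L(X,0,\chi\omega^j)=\delta(\chi\omega^j)$. The last statements follow from Lemma \ref{LemOrd}.
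\end{proof}

\section{Non-ordinary characters}\label{SecNonOrd}

In this section $\chi$ is arbitrary, and we assume that infinitely many digits of $y$ differ from $0$ and $p-1$ (so $p>2$). Our aim is to bound $v(\det\Psi_\n)$. If it were unbounded, a limit process would give a solution of $C(h'Fg)=0$ with slow growth at the $\zeta_i$. We rule this out by removing the digits of $y$ one at a time.

\subsection{A local estimate}
Put $\widetilde\beta_{i,u}=\beta_{i,u}-\frac12$ for $u\geqslant1$ and $\widetilde\beta_{i,u}=0$ for $u\leqslant0$. The next lemma holds for every $y\in\Zp$.

\begin{lemma}\label{LemLocal}
Fix $i$ and $\sigma\in\Z$, and put $u(e)=(p-1)e+\sigma$ and $w(e)=\sum_{e'\leqslant e}\widetilde\beta_{i,u(e')}$. Let $g=\sum_eg_ez_i^{-e}$ have coefficients in $\cO$, with $v(g_e)\geqslant w(e)-c$ for some constant $c$. Assume that, for each $e$ with $u(e)\geqslant0$, either $g_e=0$ or the coefficient of $z_i^{-e-u(e)}$ in $F_ig$ vanishes. Then $v(g_e)\geqslant w(e)$ for all $e$, and $v(g_e)>0$ whenever $u(e)\geqslant0$.
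\end{lemma}

\begin{proof}
We may assume $g\neq0$. The numbers $v(g_e)-w(e)$, for $g_e\neq0$, lie in $\frac12\Z$ and are bounded below, so they have a minimum. Since $w(e)=0$ when $u(e)<0$, it suffices to show that the minimum is not attained at an $e$ with $u=u(e)\geqslant0$. Suppose it is. Then
\[ \sum_{r\leqslant u}F_{i,u-r}\,g_{e+r}=0\,. \]
For $0<r\leqslant u$ we have $w(e+r)-w(e)\geqslant r\widetilde\beta_{i,u+p-1}>r\beta_{i,u}\geqslant S_i(u)-S_i(u-r)$. For $r>0$ we have $S_i(u+r)-S_i(u)\geqslant r\beta_{i,u+1}>r\widetilde\beta_{i,u}\geqslant w(e)-w(e-r)$. The term with $r=0$ is nonzero, because $w(e)<\infty$, and by these inequalities it has smaller valuation than all the others. This is a contradiction.
\end{proof}

As $w$ is nondecreasing, bounds of the form $v(g_e)\geqslant w(e)-c$ are preserved under multiplication by elements of $\cO[[z_i]]$.

\subsection{Descent along the digits}
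Fix integers $\bar t_i\in\{0,\dots,p-2\}$ and put
\[ h'=h\prod_iz_i^{\bar t_i-c_i},\qquad\nu=\delta(h'),\qquad w_i(e)=\sum_{e'\leqslant e}\widetilde\beta_{i,(p-1)(e'-1)+\bar t_i}\,. \]
Let $F^{(E)}$ be the product of the factors of $F$ coming from the digits $y_e$ with $e\geqslant E$. For $\jj\in\Z^d$ let $N_E(\jj)$ be the $K$-vector space of the $g\in\cR_\nu[1/\pi]$ such that
\[ C\big(h'F^{(E)}g\big)=0\qquad\text{and}\qquad v\big([g]_{i,e}\big)\geqslant w_i(e-j_i)-c\quad\text{for all }i,e, \]
for some constant $c$ depending on $g$. For $I\subseteq\{0,\dots,E-1\}$ define $\jj(E,I)\in\Z^d$ and $s(E,I)\in\Z$ by
\[ j_i(E,I)=\ell_i-pk_i\,,\qquad s(E,I)=\sum_is_i\,,\qquad s_i=\ell_i-(p-1)k_i\,, \]
where $\ell_i$ is the sum of the $y_e$ with $e<E$ and $e\equiv i$, and $k_i=\#\{e\in I:e\equiv i\}$.

\begin{lemma}\label{LemDim}
There is a constant $c_0$, independent of $E$ and $I$, such that $N=N_E(\jj(E,I))$ and $s=s(E,I)$ satisfy
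\[ \dim N\leqslant\max\Big\{0,\ \nu+d+\frac{ps}{p-1}\Big\}\,,\qquad\text{and}\qquad\dim N\leqslant s\ \text{ if }s\geqslant c_0\,. \]
\end{lemma}

\begin{proof}
The exponent $\sum_{e\geqslant E}y_ep^e$ has lists of digits $(\beta_{i,u+\ell_i})_{u\geqslant1}$. We use Lemma \ref{LemLocal} for this exponent, with $u(e)=(p-1)(e-1)+\bar t_i-ps_i$. The weight $w(e)$ differs from $w_i(e-j_i)$ by a bounded amount, and $e+u(e)\equiv1+\bar t_i\pmod p$. By \eqref{EqRow} (for $h'F^{(E)}$), the lemma applies to any $g\in N\cap\cR$ after multiplication by a unit of $\cO[[z_i]]$. So the reduction of $g$ has a pole of order at most
\[ \varepsilon_i=\Big\lceil\frac{ps_i-\bar t_i}{p-1}\Big\rceil \]
at $\zeta_i$. Hence $\dim N$ is at most the dimension of the kernel of $C\circ h'$ on the space $Y$ of the $g\in k[x]\prod_iz_i^{-\varepsilon_i}$ with $\deg g<\nu$. Since $\dim Y=\max\{0,\nu+\sum_i\varepsilon_i\}$, the first bound follows.

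Put $\nu''=\nu+\sum_i\varepsilon_i-s$, so that $\nu''\geqslant\frac{s}{p-1}-d$. For the second bound it is enough to show that $C\circ h'$ has rank at least $\nu''$ on $Y$ when $\nu''$ is large. The polynomial $h''=h'\prod_iz_i^{(p-1)\varepsilon_i-ps_i}$ divides $\f^{p-1}$. Since $\deg h'\geqslant(p-1)\nu$, the functions $h'g\prod_iz_i^{p(\varepsilon_i-s_i)}$ with $g\in Y$ include all the multiples of $h''$ of degree less than $p\nu''$.

Let $R\in k[x]$ have degree less than $\nu''$. The roots of $h''$ have multiplicity at most $p-1$, so we can integrate locally at each of them. By the Chinese remainder theorem there is a polynomial $Q$ with $\deg Q<2\deg h''$ and $dQ/dx\equiv x^{p-1}R(x^p)\pmod{h''}$. If $\nu''\geqslant2\deg\f$, then $x^{p-1}R(x^p)-dQ/dx$ is a multiple of $h''$ of degree less than $p\nu''$, and $C$ maps it to $R$.
\end{proof}

The next proof rests on the classical fact that a linear system of degree less than $p$ has orders $0,1,2,\dots$ at a generic point (cf. \cite{SV}).

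\begin{prop}\label{PropDescent}
One has $N_0(0)=0$.
\end{prop}

\begin{proof}
Fix $E$ and $I\subseteq\{0,\dots,E-1\}$. Let $i\equiv E\pmod d$, $\tau=\pi^{p^E}$ and $\lambda=1-\tau/z_i$, and put
\[ N=N_E\big(\jj(E,I)\big),\quad N'=N_{E+1}\big(\jj(E+1,I)\big),\quad N''=N_{E+1}\big(\jj(E+1,I\cup\{E\})\big)\,. \]
We claim that
\begin{equation}\label{EqRec}
\dim N\leqslant\max\{\dim N'-y_E,\ \dim N''\}\,.
\end{equation}
The expansions at $\zeta_i$ of the elements of these spaces converge for $0<|z_i|<1$, so we can consider orders of vanishing at $z_i=\tau$. Multiplication by $\lambda$ raises $j_i$ by one. If $g$ vanishes at $\tau$, then $[g/\lambda]_{i,e}=-\sum_{r\geqslant1}\tau^{-r}[g]_{i,e+r}$. Since the increments of $w_i$ tend to infinity, division by $\lambda$ then lowers $j_i$ by one. Neither operation affects the conditions at the other points. Moreover $\lambda^p$ is a function of $x^p$ and a unit of $\cR$. Therefore
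\begin{itemize}
\item $\lambda^{y_E}N$ consists of elements of $N'$ vanishing at $\tau$ to order at least $y_E$;
\item the elements of $N'$ vanishing at $\tau$ to order at least $p$ lie in $\lambda^pN''$.
\end{itemize}

Let $K'=k((\tau^p))$. The conditions defining $N'$ have coefficients in $K'$, so decomposing along the basis $1,\pi,\dots,\pi^{p^{E+1}-1}$ of $K/K'$ shows that $N'$ is spanned by functions with coefficients in $K'$. Hence the image $Z$ of $N'$ in $K[z_i]/(z_i^p-\tau^p)$ is defined over $K'$. Its form over $K'(\tau)$ is stable under the derivation $\partial/\partial\tau$, and this derivation turns an element of order $r\in\{1,\dots,p-1\}$ at $z_i=\tau$ into an element of order $r-1$. So the orders occurring in $Z$ are $0,1,\dots,\dim Z-1$. It follows that $\dim N\leqslant\dim N'-\min\{y_E,\dim Z\}$, while $\dim N'-\dim Z\leqslant\dim N''$. This proves \eqref{EqRec}.

Assume now $N_0(0)\neq0$. Iterating \eqref{EqRec}, for every $E$ we find a set $I$ such that
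\[ \dim N_E\big(\jj(E,I)\big)\geqslant1+Y_1\,,\qquad\text{where }\ Y_1=\sum_{e<E,\ e\notin I}y_e\,. \]
Put $Y_2=\sum_{e\in I}(p-1-y_e)$, so that $s=s(E,I)=Y_1-Y_2\leqslant Y_1$. The second bound of Lemma \ref{LemDim} forces $s<c_0$. The first one then shows that $Y_1$ is bounded above and $s$ is bounded below, uniformly in $E$. So $Y_1+Y_2$ is bounded. But every digit $y_e\notin\{0,p-1\}$ with $e<E$ contributes at least $1$ to $Y_1+Y_2$, a contradiction.
\end{proof}

\subsection{Comparison of the slopes}

\begin{teo}\label{ThmBounded}
Assume that infinitely many digits of $y$ differ from $0$ and $p-1$. Then, for every $\chi$, the difference between the $N$-th slope of $\NP(y,\chi)$ and the $N$-th slope of $\CP(y,\chi)$ is bounded independently of $N$.
\end{teo}

\begin{proof}
We first show that there is a $\kappa$ with $v(\det\Psi_\n)\leqslant\kappa$ for almost all vertices $\n$. If not, there is a sequence of distinct vertices along which $\det\Psi_\n\to0$. The corresponding values of $\mu$ tend to infinity, and we may assume that the residues $\bar t_i$, hence $h'$ and $\nu$, are constant. For each vertex in the sequence choose $g\in\Lambda(\n)$, not divisible by $\pi$, in such a way that $\Psi_\n(g)\to0$.

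The coordinates $[\Theta g]_{i+1,l}$ vanish for $b_{i+1}<l\leqslant n_{i+1}$. For $l>n_{i+1}$ they have valuation at least $S_i(t_i+p)\geqslant\frac12\Phi_i(t_i+p)\geqslant\frac\mu2$, by \eqref{EqRow}, Lemma \ref{LemComb}(a) and \eqref{EqMinimal}. So $\Theta g\to0$. By \eqref{EqGauge} the functions $g'=g\prod_iz_i^{n_i-\rho_i}\in\cR_\nu$ satisfy $C(h'Fg')\to0$.

Apply Lemma \ref{LemLocal} to $z_i^{n_i-\rho_i}G_ig$, with $u(e)=(p-1)(e-1)+\bar t_i$. Its hypothesis for $1\leqslant e\leqslant\rho_i$ is the equation $[\Theta g]_{i+1,b_{i+1}+e}=0$, and the coefficients of index $e>\rho_i$ vanish. We obtain $v([g']_{i,e})\geqslant w_i(e)$ for all $i$ and $e$. These inequalities define a compact subset of $\cR_\nu$. Any limit point of the $g'$ is a nonzero element of $N_0(0)$, which contradicts Proposition \ref{PropDescent}.

Now let $\mu$ be large and at distance greater than $\kappa$ from the slopes of $\CP(y,\chi)$. By Lemma \ref{LemMinor} and Propositions \ref{PropDominant} and \ref{PropLeading}, the term $(B^*,J^*)$ strictly dominates all the other terms of \eqref{EqExpansion} when $v(X)=-\mu$. So both polygons have exactly $\delta+|\n|$ slopes smaller than $\mu$, and none equal to $\mu$. By Proposition \ref{PropSides}, every interval of length $2d\kappa+1$ which is far enough from the origin contains such a $\mu$. The theorem follows.
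\end{proof}

\section{Riemann hypothesis and critical zeros}

We finally translate our results into statements on the zeros.

\begin{teo}[\emph{Riemann hypothesis}]\label{ThmRH}
Assume that all the $\chi\omega^j$ are ordinary, or that infinitely many digits of $y$ differ from $0$ and $p-1$. Then every sufficiently large circle $|X|=R$ contains at most $d$ zeros of $L(X,y,\chi)$, counted with multiplicity. In the ordinary case this holds for all $R>1$. Consequently
\begin{enumerate}
\item[(a)] almost all zeros have degree at most $d$ over $K$, and for $d=1$ they are simple;
\item[(b)] if $d<p$, the zeros generate a finite extension of $K$.
\end{enumerate}
\end{teo}

\begin{proof}
In the ordinary case combine Theorem \ref{ThmMain} and Proposition \ref{PropSides}. In the other case, $d+1$ equal slopes of $\NP(y,\chi)$ would give $d+1$ slopes of $\CP(y,\chi)$ in an interval of bounded length, by Theorem \ref{ThmBounded}. Since $p^d-1\geqslant2d$, Proposition \ref{PropSides} excludes this for large slopes. Part (a) follows because conjugate zeros have the same absolute value. For (b), an extension of $K$ of degree less than $p$ is separable and tamely ramified, and there are only finitely many of those.
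\end{proof}

Circles with fewer than $d$ zeros already appear on the identity component.

\begin{exa}\label{ExFive}
Let $p=2$ and $\f=\p=\theta^2+\theta+1$, let $\chi$ be trivial and let $y=5$. Since $\omega^{-5}=\omega$,
\[ L(X,5,\chi)=\sum_{a\in A_+}a(\theta)\,a(\theta^4)\,a(\zeta)\,X^{\deg a}\,. \]
The summand has degree three in the coefficients of $a$. So the coefficient of $X^n$ vanishes for $n>3$, and the coefficient of $X^3$ is the Vandermonde determinant $(\theta+\zeta)(\theta^4+\zeta)(\theta^4+\theta)$, of valuation $1+4+1=6$. The series is congruent to $1+X^2$ modulo $\pi$, so its slopes are $0,0,6$: the positive slope has multiplicity one, although $d=2$. In the notation of \eqref{EqH} we have $c_0=c_1=1$ and $\delta=2$, and the last vertex is $(n_0,n_1)=(0,1)$, with $H=S_0(2)+S_0(1)=5+1$.
\end{exa}

This behaviour is the generic one.

\begin{teo}\label{ThmLengths}
For every $\chi$ there is a dense $G_\delta$ set of exponents $y\in\Zp$ such that
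\begin{enumerate}
\item[(a)] $\NP(y,\chi)$ has infinitely many sides of length one;
\item[(b)] if all the $\chi\omega^j$ are ordinary, $\NP(y,\chi)$ has infinitely many sides of length $m$ for each $m\in\{1,\dots,d\}$.
\end{enumerate}
\end{teo}

\begin{proof}
First let $y\in\N$ and let $\ell_i$ be the sum of its digits $y_e$ with $e\equiv i$. Then $H(\n)$ is finite if and only if $t_i(\n)\leqslant\ell_i$ for all $i$, and the last vertex of $\CP(y,\chi)$ is the largest such $\n$. By maximality the numbers $\ell_i-t_i(\n)$ lie in $\{0,\dots,p-1\}$ and are not all equal to $p-1$. By \eqref{EqH} they are the digits of the least nonnegative residue $\bar y$ of $y-\sum_ic_ip^i$ modulo $p^d-1$. Writing $\ell$ for the sum of digits, we obtain
\[ (p-1)|\n|=\ell(y)-\ell(\bar y)+\sum_i(p-1-c_i)\,. \]

Fix $m\in\{1,\dots,d\}$. The integers $y\in\N$ with $\bar y=p^m-1$ (if $m<d$) or $\bar y=p^d-2$ (if $m=d$) are dense in $\Zp$. Take such a $y$ and put $y'=y+p^E$, with $E$ large and divisible by $d$. Adding $1$ to $\bar y$ causes $m$ carries, and by the formula above $\CP(y',\chi)$ is longer than $\CP(y,\chi)$ by $m$. The finite values of $H$ for $y$ do not change. The finitely many $\n\in\N^d$ at which $H$ becomes finite have $H(\n)=p^E+O(1)$ as $E\to\infty$. So $\CP(y',\chi)$ consists of $\CP(y,\chi)$ followed by one side of length $m$ and slope $p^E/m+O(1)$.

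If $y''\equiv y'\pmod{p^{E'}}$ with $E'>E$, the new finite values of $H$ are at least $p^{E'}$ and satisfy \eqref{EqCoercive}. So, for $E'$ large, $\CP(y'',\chi)$ begins with $\CP(y',\chi)$ and its next slope is as large as we wish. Therefore, for each $R\in\N$, there is a dense open set of exponents whose carry polygon has a side of length $m$ with slope greater than $R$ and at distance greater than $R$ from the slopes of the other sides.

Intersect these sets over all $m$ and $R$. If $p>2$, intersect also with the dense $G_\delta$ set of the exponents considered in Section \ref{SecNonOrd}. Then (b) follows from Theorem \ref{ThmMain}. Part (a) follows from Theorem \ref{ThmBounded} for $p>2$ and from (b) for $p=2$.
\end{proof}

\begin{osse}\label{RemCritical}
The trivial zeros of the $\p$-adic Zeta-function at $-j$ are the $d$ roots of $1-\p^jX^d$, and they all lie on one side of the Newton polygon. Let us read the notion of \cite{GossImpact} as follows: a zero is near-trivial if its side is also a side of the polygon at a nearby integer $-j$, and carries the trivial zeros there. Then all the zeros on a side of length less than $d$ are critical. So, for every prime of degree $d>1$ and on every component, Theorem \ref{ThmLengths}(a) provides exponents with infinitely many critical zeros.
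\end{osse}

It would be interesting to describe the Newton polygon at a non-ordinary prime when almost all digits of $y$ are $0$ or $p-1$. For these exponents the counting argument at the end of the proof of Proposition \ref{PropDescent} gives no contradiction, and we do not know whether the bound of Theorem \ref{ThmRH} still holds.

\end{document}
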